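\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Si}{\dot S}
\newcommand{\Ju}{\underline{J}}
\newcommand{\DM}{\overline{\mathcal M}}
\newcommand{\Alg}{\mathfrak A}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Contact homology of Hamiltonian mapping tori\\ from one generic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

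\begin{document}
\maketitle

\begin{abstract}
Fabert computed the full contact homology of the mapping torus of a Hamiltonian diffeomorphism of a closed symplectically aspherical manifold. Most of his proof goes into the inductive construction of perturbations that are regular, compatible with breaking and invariant under a circle action. We obtain such perturbations from a closed formula containing one arbitrary function. A single transversality argument then covers all numbers of punctures, all periods and all cobordism maps, which gives a short proof of his theorem.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Contact homology in the Floer case}

Let $(M,\omega)$ be a closed symplectic manifold and let $\phi$ be generated by a Hamiltonian $H$. We use the convention $\omega(X^H,\cdot)=dH$. The flow of $H$ identifies the mapping torus $M_\phi$ with $S^1\times M$, carrying the stable Hamiltonian structure $(\omega+dH\wedge dt,dt)$ and the Reeb field $\del_t+X^H$. Eliashberg, Givental and Hofer [EGH] associate to it a differential graded algebra over $\Q[H_2(M)]$. The generators are the good closed Reeb orbits. The differential counts genus zero curves in $\R\times S^1\times M$ with one positive puncture that are holomorphic for a cylindrical almost complex structure $\Ju$, after a perturbation that is regular and \emph{coherent}, i.e., compatible with breaking. The homology of this algebra is $HC_*(M_\phi,\Ju)$.

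Periods of orbits are positive integers, and the differential preserves the total period of a monomial. So the part $HC_*^{\le T}$ of total period at most $T$ involves only orbits of period at most $T$. The invariance principle of the theory says that a homotopy between two regular choices of Hamiltonian, almost complex structure and perturbation, both nondegenerate up to period $T$, induces an isomorphism on $HC^{\le T}_*$ that respects periods and products; see [EGH] and, for mapping tori, [F1, \S1.2] and [F2]. This principle gives $HC_*(M_\phi,\Ju)$ its meaning for arbitrary, possibly degenerate, $\phi$ and $\Ju$. Namely,
\begin{equation}\label{eq:limit}
HC_*(M_\phi,\Ju)=\varinjlim_N HC_*^{\le 2^N}(S^1\times M,\Ju^{H/2^N}),
\end{equation}
where now $H:M\to\R$ is a small Morse function and the maps are induced by homotopies from $H/2^N$ to $H/2^{N+1}$. We start from \eqref{eq:limit}, exactly as [F1] does, and like [F1] we do not reprove the general invariance principle. It is not used again. The task is to construct regular coherent perturbations for the groups and maps in \eqref{eq:limit}, and to compute the limit.

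\subsection{Main theorem and outline of the proof}

Write $\Sym(W)$ for the free graded commutative algebra on a graded vector space $W$.

\begin{maintheorem}[Fabert {[F1]}]
Suppose that $(M,\omega)$ is closed and that $\omega$ vanishes on $\pi_2(M)$. For every Hamiltonian diffeomorphism $\phi$ of $M$ there is an isomorphism of graded algebras
\[
HC_*(M_\phi,\Ju)\cong\Sym\Bigl(\bigoplus_{\N}H_{*-2}(M,\Q)\Bigr)\otimes\Q[H_2(M)].
\]
\end{maintheorem}

Fabert's observation is that for $t$-independent data the rotation of $S^1$ acts freely on the moduli spaces of curves with at least three numbered punctures. If these spaces are regular, they contain no rigid curves. Only cylinders are left, and they give the Morse complex. We keep this idea and the rescaling in \eqref{eq:limit}.

The difficulty is to achieve regularity without losing either the symmetry or coherence. Adapting the method of Cieliebak and Mohnke [CM], Fabert proceeds by induction on the number of punctures. At each step the earlier Hamiltonians are assembled over the boundary strata of a Deligne--Mumford space, extended inwards and made generic. A second induction, with its own transversality argument, produces the homotopies. This takes up sections 3--5 of [F1]. The later paper [F2] builds on the same construction, and induction over strata remains the usual way to choose such data, see e.g.\ [BES]. Zhou [Z] proves general $S^1$-equivariant transversality theorems, but these require polyfold theory.

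Our proof removes both inductions. If a curve has one positive puncture, its projection to $\R\times S^1\cong\C^*$ is a polynomial $c(z-r_1)\cdots(z-r_T)$. We pull the perturbation back from projective space by the map
\begin{equation}\label{eq:kapranov}
z\longmapsto\Bigl[\frac1{z-r_1}:\dots:\frac1{z-r_T}\Bigr]\in\CP^{T-1}.
\end{equation}
When the curve breaks, each component sees some roots collide and others escape to infinity. Collisions do not affect the form of \eqref{eq:kapranov}, and an escaping root leaves a zero coordinate. So for coherence we need a function that ignores zero coordinates, and we get one by summing a function $G$ that vanishes on the coordinate hyperplanes over all subsequences of the coordinates. For regularity we need \eqref{eq:kapranov} to be injective, which holds as soon as two roots differ. The homotopies are obtained by multiplying the same Hamiltonian by a positive function of $s\in\R$, so they need no construction of their own.

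The map \eqref{eq:kapranov} is Kapranov's [K], and summation over subsequences is how Gessel's quasisymmetric functions [G] are formed. What is new here, as far as we know, is their use to write down coherent perturbations. We treat only curves with one positive puncture. The transversality theorem of [F1] also allows several, but the main theorem does not involve such curves.

Section 2 describes the moduli spaces. Section 3 gives the formula and proves its coherence, and section 4 proves regularity. The homology is computed in section 5. No lemma of [F1] is used.

\section{Moduli spaces}

\subsection{Curves with one positive puncture}

Fix an $\omega$-compatible almost complex structure $J$ and a Morse function $H$ whose gradient flow for the metric $\omega(\cdot,J\cdot)$ is Morse--Smale. Note that $JX^H=\grad H$. After rescaling we may assume that $\|H\|_{C^2}\le\eps$, with $\eps$ as in lemma \ref{lem:cyl} below. Fix also a smooth function $\varphi:\R\to[\frac12,1]$ with $0\le\varphi'\le1$, equal to $\frac12$ for $s\le-1$ and to $1$ for $s\ge1$. For each $N\in\N$ we consider the two \emph{profiles}
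\[
\rho(s)=2^{-N}\qquad\text{and}\qquad\rho(s)=2^{-N}\varphi(2^{-N}s).
\]
The Hamiltonian $\rho(s)H$ gives the $N$-th group in \eqref{eq:limit} for the first profile and the $N$-th map for the second. We always assume that periods are at most $2^N$. By lemma \ref{lem:cyl}(i), the closed Reeb orbits at either end are then nondegenerate, and they are the $T$-fold covers $(x,T)$ of the circles $S^1\times\{x\}$ with $x$ a critical point of $H$.

Place the positive puncture, with orbit $(x,T)$, at $\infty$. The domain is $\Si=\C\setminus\{z_1,\dots,z_k\}$, where $z_i$ is a negative puncture with orbit $(x_i,T_i)$. Comparing classes in $H_1(S^1)$ gives $T=T_1+\dots+T_k$. In particular $k\ge1$.

\begin{definition}
A \emph{labelling} is a map $\sigma:\{1,\dots,T\}\to\{1,\dots,k\}$ that takes each value $i$ exactly $T_i$ times. We put $r_a=z_{\sigma(a)}$ and $r=(r_1,\dots,r_T)$.
\end{definition}

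In section 3 we define a perturbation $K_r:\Si\to C^\infty(M)$ for every labelled domain. It is invariant under affine changes of the coordinate $z$, vanishes near the punctures, and is zero for $k=1$. Curves will be counted by averaging over the $T!/(T_1!\cdots T_k!)$ labellings. Thus on unlabelled domains the perturbation is multivalued, as is customary over $\Q$; compare [F3]. Labellings serve to break the symmetries of the domain, which in [F1] is done by the numbering of the punctures.

At $z\in\Si$ we use the almost complex structure on $\R\times S^1\times M$ given by
\[
\Ju|_{TM}=J,\qquad \Ju\del_s=\del_t+\rho(s)X^{H+K_r(z)}.
\]
Write a map $\Si\to\R\times S^1\times M$ as $(h_1,h_2,u)$. The complex line spanned by $\del_s$ is complementary to $TM$. In this splitting the derivative of the map has the components $dh_1+i\,dh_2$ and $du-\rho(h_1)X^{H+K_r(z)}\otimes dh_2$. So the map is holomorphic if and only if $P=e^{2\pi(h_1+ih_2)}$ is holomorphic and
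\begin{equation}\label{eq:floer}
\bigl(du-\rho(h_1)\,X^{H+K_r(z)}(u)\otimes dh_2\bigr)^{0,1}=0.
\end{equation}
On a closed sphere this forces first $P$ and then, by asphericity, $u$ to be constant. On $\Si$ the asymptotic conditions say that $u$ tends to $x,x_1,\dots,x_k$ at the punctures and that
\[
P(z)=c\,(z-r_1)\cdots(z-r_T),\qquad c\in\C^*.
\]
For $k\ge2$ we fix the coordinate by $z_1=0$, $z_2=1$. The moduli space is then the set of solutions $(c,z_3,\dots,z_k,u)$ of \eqref{eq:floer}.

We use the standard analysis of Floer's equation with nondegenerate limits [Sch]. Solutions converge exponentially, with all derivatives, on the cylindrical ends. The linearization in $u$ is a Fredholm operator $D_u:W^{1,p}\to L^p$, whose kernel and cokernel do not depend on $p\ge2$. A curve is \emph{regular} if the linearization of the full Cauchy--Riemann equation is onto. Its \emph{index} is then the local dimension of the moduli space, before any division by $\R$.

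\begin{proposition}\label{prop:sym}
A curve is regular if the linearization of \eqref{eq:floer} with respect to $c$, the punctures and $u$ is onto. A regular curve with $k\ge2$ has index at least $1$, and at least $2$ if $\rho$ is constant.
\end{proposition}

\begin{proof}
The equation for $(h_1,h_2)$ does not involve $u$, so the full linearization is triangular. For the first claim it therefore suffices that $\bar\del$ be onto, acting on functions $\Si\to\C$ that tend to constants at the punctures with a small exponential weight. By Riemann--Roch its real index is $2-2(k+1)$ on functions tending to zero, and the $k+1$ constants raise the index to $2$. Its kernel consists of the constant functions, so it is onto.

For the second claim, $dh_2=\frac1{2\pi}d\arg P$ does not depend on $c$, and $h_1=\frac1{2\pi}\log|P|$ does not depend on $\arg c$. Hence $\arg c$ does not occur in \eqref{eq:floer}, and for constant $\rho$ neither does $|c|$. These are free parameters in the moduli space.
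\end{proof}

\subsection{Cylinders}

For $k=1$ we choose the coordinate $z=e^{2\pi(s+it)}$ so that $P=z^T$. This fixes it up to the group $\Z/T$ of rotations. Equation \eqref{eq:floer} becomes
\begin{equation}\label{eq:cyl}
\del_su+J\del_tu=\alpha(s)\grad H(u),\qquad \alpha(s)=T\rho(Ts).
\end{equation}
Since $T\le2^N$, we have $0<\alpha\le1$ and $0\le\alpha'\le1$, and $\alpha$ is constant near each end. The next lemma, and the use of Wirtinger's inequality to prove it, go back to Floer [Fl] and Salamon--Zehnder [SZ, \S7]. We include a proof that covers all such $\alpha$ at once.

\begin{lemma}\label{lem:cyl}
There is $\eps=\eps(M,\omega,J)>0$ such that the following hold if $\|H\|_{C^2}\le\eps$.
\begin{itemize}
\item[(i)] For $0<\tau\le1$, all one-periodic orbits of $\tau H$ are constant and nondegenerate.
\item[(ii)] Every solution $u$ of \eqref{eq:cyl} connecting critical points is independent of $t$. So it is a gradient line of $H$ in the time variable $\int\alpha\,ds$.
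\item[(iii)] The kernel and cokernel of $D_u$ are those of the linearized gradient flow equation. In particular $D_u$ is onto.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a connection $\nabla$ preserving $J$ and the metric, with torsion $\Tor$ and curvature $R$, and fix an embedding $M\subset\R^d$. Constants $C$ depend only on these choices, and $\|\cdot\|$ is the $L^2$-norm. For a loop $y$ in $M$, the function $\dot y:S^1\to\R^d$ has mean zero and satisfies $|\ddot y|\le C(|\nabla_t\dot y|+|\dot y|^2)$. Wirtinger's inequality gives
\begin{equation}\label{eq:wirt}
\|\dot y\|\le C\bigl(\|\nabla_t\dot y\|+\max|\dot y|\cdot\|\dot y\|\bigr).
\end{equation}

(i) An orbit satisfies $|\dot y|\le C\eps$ and $|\nabla_t\dot y|\le C\eps|\dot y|$, so it is constant by \eqref{eq:wirt} when $\eps$ is small. Its linearized return map is the exponential of an invertible matrix of norm less than $2\pi$, and hence has no eigenvalue $1$.

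(ii) The map $u$ closes up to a sphere, so $\int u^*\omega=0$. Integration by parts gives
\[
\|\del_su\|^2=\int u^*\omega+\int\alpha\,\del_s(H\circ u)\,ds\,dt\le3\eps .
\]
We claim that $\max|du|\to0$ as $\eps\to0$, uniformly in $H$, $\alpha$ and $u$. Otherwise there are solutions $u_\nu$ with $\eps_\nu\to0$ and $m_\nu=\max|du_\nu|\ge m_0>0$. Lift $u_\nu$ to $\R^2$ and rescale by $m_\nu$ around a maximum point of $|du_\nu|$. The resulting maps satisfy $|d\tilde u_\nu|\le1=|d\tilde u_\nu(0)|$, and $\del_s\tilde u_\nu+J\del_t\tilde u_\nu\to0$ in $C^1$. By the elliptic estimate [MS, appendix B.4] they are bounded in $W^{2,p}_{\rm loc}$ for $p>2$. So a subsequence converges in $C^1$ on the unit disc to a $J$-holomorphic map $\tilde u$ with $|d\tilde u(0)|=1$. The disc covers each point of the cylinder at most $1+2/m_0$ times, so the energy bound gives $\del_s\tilde u=0$. Then $d\tilde u=0$, a contradiction.

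Thus $\delta=\eps+\max|du|$ is as small as we like. For $\xi\in W^{1,2}(u^*TM)$, integration by parts gives
\begin{equation}\label{eq:weitz}
\|\nabla_s\xi\pm J\nabla_t\xi\|^2=\|\nabla_s\xi\|^2+\|\nabla_t\xi\|^2\mp\int\langle\xi,JR(\del_su,\del_tu)\xi\rangle .
\end{equation}
Put $v=\del_tu$. Differentiating \eqref{eq:cyl} in $t$ yields
\[
\nabla_sv+J\nabla_tv=\alpha\nabla_v\grad H-\Tor(v,\del_su),
\]
and the right side is at most $C\delta|v|$ in norm. By \eqref{eq:weitz}, $\|\nabla_tv\|\le C\delta\|v\|$. Now apply \eqref{eq:wirt} to each loop $u(s,\cdot)$, square, and integrate over $s$. We get $\|v\|\le C\delta\|v\|$, so $v=0$.

(iii) In a parallel unitary frame along $u(s)$ we have $D_u=\del_s+J_0\del_t+B(s)$ with $|B|\le C\eps$. This operator and its formal adjoint preserve the splitting into $t$-independent sections and sections of mean zero in $t$. For the latter, \eqref{eq:weitz} gives
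\[
\|(\del_s\pm J_0\del_t)\xi\|\ge\|\del_t\xi\|\ge2\pi\|\xi\|,
\]
so both operators are injective on them once $C\eps<2\pi$. On $t$-independent sections $D_u$ is $\del_s+B(s)$. Up to the change of time variable this is the linearized gradient flow operator, which is onto by the Morse--Smale condition.
\end{proof}

\section{Domain-dependent Hamiltonians}

\subsection{A closed formula}

For $m\ge1$ consider the open set
\[
\Omega_m=\bigl\{\zeta\in(\C^*)^m:\ \tfrac13<|\zeta_a|<\tfrac23\text{ for at least one }a\bigr\}.
\]
Let $G$ be any smooth real function on $\coprod_{m\ge1}\C^m\times M$ that vanishes outside $\coprod_m\Omega_m\times M$. For $\zeta\in\C^T$ and $I\subset\{1,\dots,T\}$, let $\zeta_I\in\C^{|I|}$ be the subsequence of the entries with index in $I$, in their original order. For $[w]\in\CP^{T-1}$ let
\[
\zeta[w]=\frac{\bar w_1+\dots+\bar w_T}{|w_1|^2+\dots+|w_T|^2}\;w\ \in\ \C^T
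\]
be the orthogonal projection of $(1,\dots,1)$ to the line $[w]$. We define
\begin{equation}\label{eq:formula}
K[w]=\sum_{\emptyset\ne I\subset\{1,\dots,T\}}G\bigl(\zeta[w]_I,\,\cdot\,\bigr),
\qquad
K_r(z)=K\Bigl[\frac1{z-r_1}:\dots:\frac1{z-r_T}\Bigr].
\end{equation}
For each $T$, the first expression is a smooth function on $\CP^{T-1}\times M$.

\begin{lemma}\label{lem:K}
\begin{itemize}
\item[(a)] $K[w]$ does not change when a zero coordinate of $w$ is deleted.
\item[(b)] $K$ vanishes on a neighbourhood, independent of $G$, of each point $[e]$ with $e\in\{0,1\}^T\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $w_a=0$, then $\zeta_a=0$, so the terms with $a\in I$ vanish. Deleting $w_a$ does not change the other entries of $\zeta$. This proves (a). For (b), note that $\zeta[e]=e$. So near $[e]$ no entry of $\zeta$ has modulus between $\frac13$ and $\frac23$.
\end{proof}

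An affine change of coordinate multiplies all the numbers $w_a=1/(z-r_a)$ by a common factor, so it preserves $K_r$. We have $[w]\to[1:\dots:1]$ as $z\to\infty$. As $z\to z_i$, the point $[w]$ tends to the indicator vector of $\sigma^{-1}(i)$. For $k=1$ it is constantly $[1:\dots:1]$. By (b), $K_r$ therefore has the three properties announced in section 2.1.

\subsection{Compatibility with breaking}

Fix $k\ge2$ and $T_1,\dots,T_k$. Let $\DM_{0,k+2}\to\DM_{0,k+1}$ be the universal curve over the Deligne--Mumford space, with $z$ as the additional marked point. We need one fact about it [MS, appendix D]. The cross-ratio of any four marked points extends to a holomorphic map $\DM_{0,k+2}\to\CP^1$. On a nodal curve it is the cross-ratio of the projections of the four points to any component on which at least three of these projections are distinct.

A labelling $\sigma$ induces a labelling of each component $\Sigma$ of a nodal curve, as follows. Choose a coordinate on $\Sigma$ in which the positive puncture projects to $\infty$. Let $L_\Sigma$ be the set of those $a$ for which $z_{\sigma(a)}$ projects to a finite point $r^\Sigma_a$ of $\Sigma$. Put $r^\Sigma=(r^\Sigma_a)_{a\in L_\Sigma}$, in increasing order of $a$. A finite node of $\Sigma$ occurs in $r^\Sigma$ as often as the sum of the periods behind it, which is the period of the orbit along which a curve breaks there.

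\begin{proposition}\label{prop:coh}
For every $G$ the perturbation \eqref{eq:formula} is coherent, in the following sense.
\begin{itemize}
\item[(i)] For each labelling, $K_r(z)$ extends smoothly to $\DM_{0,k+2}$ and vanishes on a neighbourhood of all nodes and punctures.
\item[(ii)] On each component $\Sigma$ of a nodal curve, the extension equals $K_{r^\Sigma}$.
\item[(iii)] The labellings of a nodal curve correspond bijectively to the tuples of labellings of its components. So averaging over labellings commutes with gluing.
\end{itemize}
\end{proposition}

\begin{proof}
The ratio $w_a/w_b=(z-r_b)/(z-r_a)$ is identically $1$ or is a cross-ratio of $z,\infty,r_a,r_b$. Hence it extends to $\DM_{0,k+2}$. Given a boundary point, approach it by a sequence of interior points, and pass to a subsequence on which the same $|w_b|$ is maximal. Then all ratios $w_a/w_b$ are finite at the boundary point, and so $[w]$ extends holomorphically near it.

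Let $z$ be a non-special point of $\Sigma$ and let $b\in L_\Sigma$. Then $w_a/w_b$ equals $(z-r_b^\Sigma)/(z-r_a^\Sigma)$ for $a\in L_\Sigma$, and $0$ otherwise. So on $\Sigma$ the map $[w]$ is the map \eqref{eq:kapranov} for $r^\Sigma$ with zeros inserted. Lemma \ref{lem:K}(a) gives (ii). It also follows that the special points of $\Sigma$ go to points with coordinates in $\{0,1\}$, so lemma \ref{lem:K}(b) gives (i).

For (iii), cut the curve at one node, and let $T'$ be the sum of the periods behind that node. A labelling of the upper piece assigns to the node a set $L$ of $T'$ labels. To complete it to a labelling of the whole curve is to distribute $L$ among the negative punctures of the lower piece. By the increasing bijection $L\cong\{1,\dots,T'\}$, this is the same as a labelling of the lower piece. Repeat for the other nodes.
\end{proof}

Properties (i) and (ii) are the coherence conditions of [F1], here for labelled domains. Cylindrical components of a broken curve are contracted by stabilization to nodes or punctures. There the extension is zero, in agreement with $K_r=0$ for $k=1$. The factor $\rho(s)$ depends only on the target, so the homotopies $\rho(s)(H+K_r(z))$ are coherent as well. At their two ends they equal the Hamiltonians for the constant profiles $2^{-N}$ and $2^{-N-1}$.

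\section{Transversality}

\begin{theorem}\label{thm:trans}
There is a function $G$ for which all curves of section 2 are regular, for every $N$, both profiles and every labelling.
\end{theorem}

\begin{proof}
Cylinders are regular for every $G$, by lemma \ref{lem:cyl} and proposition \ref{prop:sym}. For the other curves we use the usual Sard--Smale argument, with a variant of Floer's Banach space of smooth perturbations. Choose a $C^1$-dense sequence in $C_c^\infty(\coprod_m\Omega_m\times M)$, and multiply its members by positive constants to obtain functions $G_n$ with $\|G_n\|_{C^n}\le1$. For $\lambda\in\ell^1$ the series $G=\sum_n\lambda_nG_n$ converges in every $C^j$ and is a function as in section 3.1.

Fix a profile, a number $k\ge2$, the asymptotic orbits and a labelling. There are countably many such choices. It is therefore enough to show that a residual set of $\lambda$ works for each of them. The left side of \eqref{eq:floer} is a smooth section of a bundle of $L^p$-spaces over the separable Banach manifold of tuples $(c,z_3,\dots,z_k,u,\lambda)$, where $u$ is of class $W^{1,p}$ and $p>2$. We show that at each zero its linearization in $(u,\lambda)$ is onto.

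The image contains that of the Fredholm operator $D_u$, so it is closed. If it is a proper subspace, it is annihilated by some nonzero $\eta\in L^q$, where $1/p+1/q=1$. Then $D_u^*\eta=0$. By elliptic regularity and the Carleman similarity principle [MS, \S2.3], $\eta$ is smooth and has isolated zeros. Moreover,
\begin{equation}\label{eq:ann}
\int_{\Si}\rho(h_1)\,\bigl\langle\eta,\bigl(X^{\hat K_r(z)}(u)\otimes dh_2\bigr)^{0,1}\bigr\rangle=0
\end{equation}
whenever $\hat K$ is obtained by \eqref{eq:formula} from a function $\hat G=G_n$. By lemma \ref{lem:K}(b) the integrand is supported in a fixed compact set, so the integral is $C^1$-continuous in $\hat G$. Hence \eqref{eq:ann} holds for all $\hat G\in C_c^\infty(\coprod_m\Omega_m\times M)$.

Write $\zeta(z)$ for the value of $\zeta$ at the point \eqref{eq:kapranov}, and let $U=\{z\in\Si:\zeta(z)\in\Omega_T\}$. This open set is not empty. Indeed, since $k\ge2$, there are $a,b$ with $r_a\ne r_b$. Then $\zeta_a$ tends to $1$ at $\infty$ and to $0$ at $r_b$, so $|\zeta_a|=\frac12$ at some point of $\Si$. There $w_1+\dots+w_T\ne0$, so no entry of $\zeta$ vanishes, and the point lies in $U$. On $U$ we have
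\[
\frac{P'}{P}=w_1+\dots+w_T\ne0,\qquad \frac{\zeta_a(z)}{\zeta_b(z)}=\frac{z-r_b}{z-r_a}=:\mu(z).
\]

Choose $z_0\in U$ with $\eta(z_0)\ne0$. Since $dh_2\ne0$ at $z_0$, every $(0,1)$-form at $z_0$ can be written as $(X^g(u(z_0))\otimes dh_2)^{0,1}$ for some $g\in C^\infty(M)$. So we can choose $g$ with $\langle\eta,(X^g(u)\otimes dh_2)^{0,1}\rangle>0$ on an open neighbourhood $U'$ of $z_0$. Let $\psi\in C_c^\infty(\Omega_T)$ be nonnegative, positive at $\zeta(z_0)$, and supported where $\zeta_a/\zeta_b\in\mu(U')$. As $\mu$ is a M\"obius transformation, $\psi(\zeta(z))$ vanishes outside $U'$.

Take $\hat G=\psi g$ on $\C^T\times M$ and $\hat G=0$ on the other components. Only the term $I=\{1,\dots,T\}$ survives in \eqref{eq:formula}, so $\hat K_r(z)=\psi(\zeta(z))\,g$. Since $\rho>0$, the integral in \eqref{eq:ann} is positive. This contradiction proves surjectivity.

The zero set is thus a separable Banach manifold, and its projection to $\ell^1$ is a smooth Fredholm map. By the Sard--Smale theorem its regular values form a residual set [MS, appendix A]. For such a value $\lambda$, the linearization of \eqref{eq:floer} in $(c,z_3,\dots,z_k,u)$ is onto at every solution, and proposition \ref{prop:sym} applies.
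\end{proof}

\section{Contact homology}

\subsection{Chain complex}

Fix $G$ as in theorem \ref{thm:trans}. For $T\le2^N$, the orbit $(x,T)$ of $H/2^N$ has Conley--Zehnder index $\ind_H(x)-\frac12\dim M$ in the constant trivialization, because the Hessian of $TH/2^N$ is small [SZ]. This number does not depend on $T$. So all these orbits are good, and their generators have degree
\[
\deg q_{(x,T)}=\mu_{CZ}(x,T)+\tfrac12\dim M-2=\ind_H(x)-2.
\]
Let $\Alg_N$ be the span over $\Q[H_2(M)]$ of the graded commutative monomials in these generators of total period at most $2^N$.

The component $u$ of a curve $F$ extends to a continuous map $S^2\to M$. Let $A\in H_2(M)$ be its class. This is the class that one obtains by closing up $F$ with spanning surfaces lying over paths in $M$ and projecting to $M$. A labelled curve $F$ with positive orbit $(x,T)$ and numbered negative punctures contributes the term
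\begin{equation}\label{eq:count}
\pm\,\frac{T}{k!\,|\Aut F|}\cdot\frac{T_1!\cdots T_k!}{T!}\;q_{(x_1,T_1)}\cdots q_{(x_k,T_k)}\,e^A .
\end{equation}
The first factor is the usual combinatorial weight, with $T$ the multiplicity of the positive orbit. The second is the average over labellings. The sign comes from the coherent orientations of [BM].

We obtain $\del_Nq_{(x,T)}$ by summing \eqref{eq:count} over the curves of index $1$ for the constant profile, taken modulo $\R$. We obtain $\Psi_Nq_{(x,T)}$ by summing over the curves of index $0$ for the nonconstant profile. Then $\del_N$ is extended to $\Alg_N$ by the Leibniz rule, and $\Psi_N:\Alg_N\to\Alg_{N+1}$ is extended multiplicatively. The right side of \eqref{eq:limit} is the direct limit of the groups $H_*(\Alg_N,\del_N)$ under the maps induced by $\Psi_N$. The computation below shows directly that the sums are finite, that $\del_N^2=0$, and that $\Psi_N$ is a chain map.

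\subsection{Proof of the main theorem}

By theorem \ref{thm:trans} and proposition \ref{prop:sym}, no curve with $k\ge2$ contributes to $\del_N$ or to $\Psi_N$. By lemma \ref{lem:cyl}, the cylinders with positive orbit $(x,T)$ and negative orbit $(y,T)$ correspond to the gradient lines from $y$ up to $x$, and they have index $\ind_H(x)-\ind_H(y)$. Each has $A=0$ and automorphism group $\Z/T$, so its term \eqref{eq:count} is $\pm q_{(y,T)}$.

The signs are those of Morse theory. Indeed, coherent orientations are fixed by orienting a capping operator for each orbit and then gluing. As the cap for $(x,T)$, take a complex linear operator on the plane, glued to an operator $\del_s+J_0\del_t+B(s)$ on the cylinder. Here $B$ is a path of small matrices from a negative multiple of the identity to minus the Hessian of $TH/2^N$ at $x$. The complex linear part is canonically oriented. By the proof of lemma \ref{lem:cyl}(iii), the determinant line of any such operator on the cylinder is that of $\del_s+B(s)$. This identification is compatible with gluing, which preserves the splitting used in that proof. So orienting the cap means orienting the negative eigenspace of the Hessian, and the gluing rule becomes the sign rule of the Morse complex. We orient these eigenspaces in the same way for all $T$ and $N$.

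It follows that, for each $T\le 2^N$, the map $\del_N$ acts on the generators $q_{(x,T)}$ as the differential of the rational Morse complex $CM_*(H)$. Gradient lines of index $0$ are constant, so $\Psi_Nq_{(x,T)}=q_{(x,T)}$. Put $W=\bigoplus_{T\in\N}CM_{*-2}(H)$. We have shown that $(\Alg_N,\del_N)$ is the subcomplex of total period at most $2^N$ in the differential graded algebra
\[
\Alg=\Sym(W)\otimes\Q[H_2(M)],
\]
and that $\Psi_N$ is the inclusion. In particular the direct system does not depend on $G$.

The union of the $\Alg_N$ is $\Alg$, and homology commutes with direct limits. Over $\Q$ it also commutes with $\Sym$, by the K\"unneth theorem and the exactness of coinvariants for finite groups. Since Morse homology is singular homology, we obtain isomorphisms of graded algebras
\[
HC_*(M_\phi,\Ju)\cong H_*(\Alg)\cong\Sym\bigl(H_*(W)\bigr)\otimes\Q[H_2(M)]
\cong\Sym\Bigl(\bigoplus_{\N}H_{*-2}(M,\Q)\Bigr)\otimes\Q[H_2(M)].
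\]
This proves the main theorem. \hfill$\square$

\end{document}
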